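\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Parallel domains in $SL_3(\RR)$ via spherical triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lejtreger and Lema attach to each positive triple of flags a domain in the symmetric space of $SL_3(\RR)$, and prove that it is a fundamental domain for the corresponding representation of the ideal triangle reflection group. We give a short and elementary proof. An inner product turns the triple into a spherical triangle with a marked point on each side, and it lies in the domain exactly when the three arcs between the marked points are shorter than $\pi$. The theorem then follows from ping-pong and the triangle inequality on the sphere.

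In the same coordinates, we reprove their result that the Riemannian and Hilbert critical exponents tend to $1/2$ as the triple ratio goes to infinity, and obtain an explicit rate.
\end{abstract}

\maketitle

\section*{Introduction}

The perimeter of a spherical triangle is less than $2\pi$. So if its boundary is cut into three arcs, at most one of them has length $\pi$ or more.

In this note we show that this fact governs the \emph{parallel domains} of Lejtreger and Lema \cite{LL26}, which play the role of ideal triangles in the symmetric space $\XX$ of $SL_3(\RR)$. This leads to short proofs of the main results of their paper.

\subsection*{The setup}

Let $(F_1,F_2,F_3)$ be a positive triple of flags. Each pair of these flags determines a hypersurface of $\XX$, called a \emph{wall}, and the parallel domain $\cD(F_1,F_2,F_3)$ is the region between the three walls.

The lines of the flags bound a triangle in the sphere of rays of $\RR^3$, and the points of the flags cut its boundary into three arcs, each turning around one vertex. A point $q\in\XX$ is an inner product, so it gives a round metric to this sphere and lengths $L_1(q),L_2(q),L_3(q)$ to the arcs. Our starting observation is that the walls are the level sets $\{L_i=\pi\}$, and that
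\[
\cD(F_1,F_2,F_3)=\{q\in\XX : L_1(q),\,L_2(q),\,L_3(q)<\pi\}
\]
(see Proposition \ref{prop:domain}).

\subsection*{Main results}

The triple also defines a representation into $SL_3(\RR)$ of the ideal triangle reflection group
\[
W_3=\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle .
\]
Our main purpose is to give a new proof of \cite[Theorem 1]{LL26}.

\begin{thmintro}[Theorem \ref{thm:main}]\label{intro:main}
For every positive triple of flags, $\cD(F_1,F_2,F_3)$ is a fundamental domain for the associated action of $W_3$ on $\XX$.
\end{thmintro}

The generator $s_i$ changes $L_i$ into $2\pi-L_i$, so ping-pong shows that the translates of the domain do not overlap. The real issue is to show that they cover $\XX$. Starting from any $q$, we reflect in a wall with $L_i>\pi$ for as long as there is one. If this never stopped, infinitely many translates of the three arcs would have $q$-length greater than $\pi$.

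Each of these translates belongs to a reflection $r$ in the group. For a suitable fixed vector $w$, its corner is the ray through $rw-w$, while the chord joining its endpoints contains the ray through $rw+w$. Since $rw$ goes to infinity, the corner approaches the chord. But the chords lie in a fixed triangle of diameter less than $\pi$, which gives a contradiction.

Our coordinates also give a direct proof of \cite[Theorem 2]{LL26} and of its version for the Hilbert length. Let $\rho_\tau$ be the representation of a triple with triple ratio $\tau$, and let $h_\XX$ and $h_H$ denote the Riemannian and Hilbert critical exponents.

\begin{thmintro}[Theorem \ref{thm:exponent}]\label{intro:exponent}
If $\tau>2^8$, then
\[
\frac12\le h_\XX(\rho_\tau)\le h_H(\rho_\tau)\le\frac12+\frac{1}{\tau^{1/8}-2}.
\]
In particular, both exponents tend to $1/2$ as $\tau\to\infty$.
\end{thmintro}

\subsection*{Related work}

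Walls, parallel domains, Theorem \ref{intro:main} and the limits in Theorem \ref{intro:exponent} are due to Lejtreger and Lema \cite{LL26}. They prove Theorem \ref{intro:main} by gluing copies of the domain into a Riemannian manifold and showing that it is complete. For this they compute distances between the parallel sets of different walls, deduce that an incomplete geodesic would have to wind around a cusp, and rule this out by a uniform estimate on powers of a unipotent element. They also report a proof in Lejtreger's thesis \cite{Lej26}, based on the theory of geometrically finite Hilbert geometries \cite{CM14}; we know that proof only through their description. The proof below needs no distances in $\XX$, no analysis of cusps and no Hilbert geometry, and it uses no result of \cite{LL26}.

Several of our ingredients are borrowed. The ping-pong in Proposition \ref{prop:pingpong} is the one in \cite[Section 4.3]{LL26}. Reflecting a point repeatedly towards a chamber is a standard device for linear reflection groups, for which discreteness goes back to Tits and Vinberg \cite{Vin71}. The nested triangles behind Lemma \ref{lem:cones}, and their description by nonnegative matrices, are familiar from the work of Fock and Goncharov \cite{FG07}.

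The limit $1/2$ for the Hilbert exponent was predicted by the experiments of DeBrito, Nguyen and O'Gara \cite{DNO21}. As in \cite[Section 5]{LL26}, we split words into cusp excursions and sum over them with the zeta function. We replace the geometric estimates of that paper by the log-convexity of sums of positive monomials, an idea used for positive matrices by Kingman \cite{Kin61}.

\subsection*{Organization of the paper}

Section \ref{sec:symmetric} fixes notation. Sections \ref{sec:walls} and \ref{sec:domains} recall the definitions of walls and parallel domains and translate them into angles. Section \ref{sec:fundamental} proves Theorem \ref{intro:main}. Section \ref{sec:exponent} proves Theorem \ref{intro:exponent}, independently of Theorem \ref{intro:main}.

\section{The symmetric space of $SL_3(\RR)$}\label{sec:symmetric}

We view $\XX$ as the space of inner products of determinant one on $\RR^3$, or equivalently of all inner products up to scale. A matrix $g$ of determinant $\pm1$ acts by $(gq)(x,y)=q(g^{-1}x,g^{-1}y)$, and $-\mathrm{Id}$ acts trivially.

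We write $|x|_q$ for the norm of a vector, and $\angle_q(x,y)\in[0,\pi]$ for the angle between two nonzero vectors. Thus
\[
\angle_{g^{-1}q}(x,y)=\angle_q(gx,gy),\qquad \angle_q(x,-y)=\pi-\angle_q(x,y).
\]
The angle is the distance on the round sphere of rays, so
\[
\angle_q(x,z)\le\angle_q(x,y)+\angle_q(y,z).
\]
This inequality is strict if $x,y,z$ are linearly independent. It is an equality if $x,z$ are independent and $y\in\cone(x,z)$. Here $\cone(\cdot)$ denotes the set of linear combinations with nonnegative coefficients. We write $\langle\cdot\rangle$ for the linear span.

\section{Parallel sets and walls}\label{sec:walls}

In this section we recall what a wall is, and show that it is cut out by a single equation between angles.

\subsection{Spacelike geodesics}

Let $\YY$ be the space of splittings $\RR^3=p\oplus\ell$ with $\dim p=1$. The \emph{parallel set} of $(p,\ell)\in\YY$ is
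\[
P(p,\ell)=\{q\in\XX: p\perp_q\ell\}.
\]
It is connected, being a convex cone of inner products taken up to scale.

The space $\YY$ is a pseudo-Riemannian symmetric space. A tangent vector at $(p,\ell)$ is an endomorphism $X$ with $Xp\subset\ell$ and $X\ell\subset p$. Its squared length is $\frac12\trace X^2$, and its geodesic is $\gamma(\theta)=e^{\theta X}(p,\ell)$.

Suppose that $\frac12\trace X^2=1$, and let $x$ span $p$. Since $X^2$ has the same trace on $p$ and on $\ell$, we have $X^2x=x$. Put $a=x+Xx$ and $b=x-Xx$, and let $u$ span the kernel of $X|_\ell$. Then $X=\operatorname{diag}(1,0,-1)$ in the basis $(a,u,b)$, and
\begin{equation}\label{eq:geodesic}
\gamma(\theta)=\bigl(\langle e^\theta a+e^{-\theta}b\rangle,\ \langle e^\theta a-e^{-\theta}b,\,u\rangle\bigr).
\end{equation}
Conversely, this formula defines a unit speed spacelike geodesic for every basis $(a,u,b)$.

As $\theta\to\pm\infty$, the geodesic tends to the flags $(\langle a\rangle,\langle a,u\rangle)$ and $(\langle b\rangle,\langle b,u\rangle)$. These flags determine $a,u,b$ up to scalars. Rescaling $u$ does not affect \eqref{eq:geodesic}, and rescaling $a$ and $b$ by factors of the same sign only shifts $\theta$. Hence exactly two spacelike geodesics join the two flags. They are told apart by the component of $\RR\PP^2\setminus(\langle a,u\rangle\cup\langle b,u\rangle)$ which contains their points $\langle e^\theta a+e^{-\theta}b\rangle$.

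\subsection{The equation of a wall}

\begin{defi}[{\cite[Section 2.5]{LL26}}]
The \emph{wall} of a spacelike geodesic $\gamma$ is the union of the parallel sets $P(\gamma(\theta))$, $\theta\in\RR$.
\end{defi}

\begin{lemma}\label{lem:wall}
The wall of the geodesic \eqref{eq:geodesic} is $\{q\in\XX:L(q)=\pi\}$, where
\[
L(q)=\angle_q(a,u)+\angle_q(u,b).
\]
It is a connected smooth hypersurface, across which $L-\pi$ changes sign.
\end{lemma}

\begin{proof}
We have $q\in P(\gamma(\theta))$ if and only if $e^\theta a+e^{-\theta}b$ is orthogonal to both $e^\theta a-e^{-\theta}b$ and $u$. The first condition says that $|e^\theta a|_q=|e^{-\theta}b|_q$, which holds for exactly one $\theta$. For this $\theta$, the second says that $u$ is orthogonal to $a/|a|_q+b/|b|_q$. So the wall is the zero set of
\[
f(q)=\cos\angle_q(a,u)+\cos\angle_q(u,b),
\]
and $f$ has the same sign as $\pi-L$.

As a function of the Gram matrix of $(a,u,b)$, $f$ is scale invariant and has nonzero derivative in the entry $q(a,u)$. It is therefore a submersion on $\XX$. Finally, the wall is connected because it is the image of $\RR\times P(\gamma(0))$ under $(\theta,q)\mapsto e^{\theta X}q$.
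\end{proof}

\section{Parallel domains}\label{sec:domains}

We now apply Lemma \ref{lem:wall} to the three walls of a positive triple. Indices are taken mod $3$.

\subsection{Positive triples of flags}

Let $F_i=(p_i,\ell_i)$, $i=1,2,3$, be flags in general position: $p_i\subset\ell_j$ only for $i=j$, the points $p_i$ are not collinear, and the lines $\ell_i$ are not concurrent. Writing $p_i=\langle v_i\rangle$ and $\ell_i=\ker\alpha_i$, their \emph{triple ratio} is
\[
\tau=\frac{\alpha_1(v_2)\alpha_2(v_3)\alpha_3(v_1)}{\alpha_1(v_3)\alpha_2(v_1)\alpha_3(v_2)}.
\]
We assume from now on that the triple is \emph{positive}, that is, $\tau>0$. Set
\[
t=\tau^{1/6},\qquad m=t^3+t^{-3}.
\]

Choose $u_i$ spanning $\ell_{i+1}\cap\ell_{i-1}$. These vectors form a basis, and $p_i=\langle u_{i+1}+\beta_iu_{i-1}\rangle$ with $\beta_1\beta_2\beta_3=\tau$. By rescaling the $u_i$ we can multiply the $\beta_i$ by any three numbers with product one. We may therefore assume that $\beta_i=t^2$ for all $i$, and take
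\begin{equation}\label{eq:normalform}
v_i=t^{-1}u_{i+1}+t\,u_{i-1}.
\end{equation}
Then $E_i=(v_{i+1},u_i,v_{i-1})$ is a basis, in which the three remaining vectors are
\begin{equation}\label{eq:coordinates}
\begin{aligned}
u_{i-1}&=t\,v_{i+1}-t^2u_i,\\
u_{i+1}&=-t^{-2}u_i+t^{-1}v_{i-1},\\
v_i&=t^2v_{i+1}-m\,u_i+t^{-2}v_{i-1}.
\end{aligned}
\end{equation}
For Theorem \ref{intro:main}, only the signs of these coefficients matter.

\subsection{Description of the domains}

\begin{defi}[{\cite[Section 3.2]{LL26}}]
Let $c_i$ be the component of $\RR\PP^2\setminus(\ell_{i+1}\cup\ell_{i-1})$ containing $p_i$. Let $\cW_i$ be the wall of the spacelike geodesic which joins $F_{i-1}$ to $F_{i+1}$ and has its points in $c_i$. The \emph{parallel domain} $\cD=\cD(F_1,F_2,F_3)$ is the component of $\XX\setminus(\cW_1\cup\cW_2\cup\cW_3)$ whose boundary consists of all three walls.
\end{defi}

We will see in a moment that there is exactly one such component. In the basis $(u_1,u_2,u_3)$ we have $c_i=\{x_{i+1}x_{i-1}>0\}$, which contains $\langle v_{i+1}+v_{i-1}\rangle$. So the geodesic defining $\cW_i$ is \eqref{eq:geodesic} with $(a,u,b)=E_i$, and Lemma \ref{lem:wall} gives
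\[
\cW_i=\{L_i=\pi\},\qquad\text{where}\quad L_i(q)=\angle_q(v_{i+1},u_i)+\angle_q(u_i,v_{i-1}).
\]

\begin{lemma}\label{lem:perimeter}
We have $L_1+L_2+L_3<2\pi$ on $\XX$. In particular, the closed sets $H_i=\{L_i\ge\pi\}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Since $v_i\in\cone(u_{i+1},u_{i-1})$, the sum equals
\[
\angle_q(u_1,u_2)+\angle_q(u_2,u_3)+\angle_q(u_3,u_1).
\]
The claim is then the strict triangle inequality $\angle_q(u_1,u_2)<\angle_q(u_1,-u_3)+\angle_q(-u_3,u_2)$.
\end{proof}

\begin{prop}\label{prop:domain}
The parallel domain is well defined, and
\[
\cD=\{L_1,L_2,L_3<\pi\},\qquad\overline{\cD}=\{L_1,L_2,L_3\le\pi\}.
\]
\end{prop}

\begin{proof}
Let $N=\{L_1,L_2,L_3\le\pi\}$. By Lemmas \ref{lem:wall} and \ref{lem:perimeter}, $N\cap H_i=\cW_i$, and $N$ is a manifold with boundary $\cW_1\cup\cW_2\cup\cW_3$ and interior $\{L_1,L_2,L_3<\pi\}$.

Suppose that $N$ splits into two disjoint nonempty closed sets. Each $\cW_i$ is connected, so it lies in one of them. Adding $H_i$ to that set, for each $i$, we split $\XX$ in the same way, which is impossible. So $N$ is connected, and hence so is its interior.

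This interior is thus a component of the complement of the walls, bounded by all three. Any other component lies in some $H_i$, so its closure misses two of the walls.
\end{proof}

\section{Representations of $W_3$ and fundamental domains}\label{sec:fundamental}

In this section we recall the representation associated to the triple and prove Theorem \ref{intro:main}.

\subsection{The representation}

The representation $\rho:W_3\to SL_3(\RR)$ of the triple sends $s_i$ to the involution which is $+1$ on $\ell_{i+1}\cap\ell_{i-1}$ and $-1$ on $p_{i+1}\oplus p_{i-1}$. It is convenient to let $s_i$ act on $\RR^3$ by the reflection $-\rho(s_i)$ instead:
\[
s_iu_i=-u_i,\qquad s_iv_{i\pm1}=v_{i\pm1}.
\]
We write $gx$ for this action of $W_3$ on vectors, and $gq=\rho(g)q$ for the induced action on $\XX$. Reversing $u_i$ replaces both angles in $L_i$ by their supplements, so
\begin{equation}\label{eq:flip}
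L_i(s_iq)=2\pi-L_i(q).
\end{equation}

\begin{thm}\label{thm:main}
The parallel domain $\cD$ is a fundamental domain for $\rho$. More precisely:
\begin{enumerate}
\item $\overline{\cD}\cap s_i\overline{\cD}=\cW_i$, and $\overline{\cD}\cap g\overline{\cD}=\emptyset$ for $g\notin\{1,s_1,s_2,s_3\}$;
\item $\XX=\bigcup_{g\in W_3}g\overline{\cD}$.
\end{enumerate}
\end{thm}

The two items are Propositions \ref{prop:pingpong} and \ref{prop:cover} below.

\subsection{Proof of Theorem \ref{thm:main}}

We begin with ping-pong in $\XX$.

\begin{prop}\label{prop:pingpong}
We have $\overline{\cD}\cap s_i\overline{\cD}=\cW_i$. If $g$ has word length at least two, then $\overline{\cD}\cap g\overline{\cD}=\emptyset$.
\end{prop}

\begin{proof}
By \eqref{eq:flip}, $s_i$ preserves $\cW_i=\overline{\cD}\cap H_i$ and sends $\overline{\cD}$ into $H_i$. This gives the first claim. For $j\ne i$ we have $L_i<\pi$ on $H_j$, so $s_iH_j\subset\{L_i>\pi\}\subset H_i$. By induction, a reduced word of length at least two which begins with $s_i$ sends $\overline{\cD}$ into $\{L_i>\pi\}$, and this set misses $\overline{\cD}$.
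\end{proof}

To show that the translates cover, we play ping-pong in $\RR^3$ as well. Put
\[
K=\cone(u_1,u_2,u_3),\qquad C_i=\cone(v_{i+1},u_i,v_{i-1})\subset K,\qquad w=v_1+v_2+v_3.
\]

\begin{lemma}\label{lem:cones}
\leavevmode
\begin{enumerate}
\item If the reduced word of $g$ begins with $s_i$, then $gv_1$, $gv_2$, $gv_3$ and $gw$ lie in $C_i$.
\item If $(g_n)$ is a sequence of distinct elements of $W_3$, then $g_nw\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:coordinates}, $s_i$ sends $u_{i-1}$, $u_{i+1}$, $v_1$, $v_2$ and $v_3$ into $C_i$. In particular $s_iC_j\subset C_i$ for $j\neq i$, and the claim follows by induction on the word length.

(2) Suppose that $g_nw$ is bounded along a subsequence. The vectors $g_nv_1$, $g_nv_2$, $g_nv_3$ have sum $g_nw$ and nonnegative coordinates in the basis $(u_1,u_2,u_3)$, so they are bounded too. As $(v_1,v_2,v_3)$ is a basis, we may assume that the matrices $g_n$ converge. The limit has determinant $\pm1$, so $g_n^{-1}g_{n+1}w\to w$. By (1), this forces $w$ into the closed set $C_1\cup C_2\cup C_3$. But $w\notin C_i$, since its $u_i$-coordinate in the basis $E_i$ is $-m$.
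\end{proof}

For $q\in\XX$, let $\Theta_q$ be the largest $q$-angle between two nonzero vectors of $K$. The unit vectors of $K$ form a compact set with no antipodal pair, so $\Theta_q<\pi$. The next lemma is the key step.

\begin{lemma}\label{lem:key}
Suppose that the reduced word of $g$ does not end with $s_i$, and let $r=gs_ig^{-1}$. If $|rw|_q>|w|_q$, then
\[
L_i(g^{-1}q)\le\Theta_q+2\,\angle_q(rw+w,\,rw-w).
\]
\end{lemma}

\begin{proof}
Let $(a,u,b)=(gv_{i+1},gu_i,gv_{i-1})$, so that $r$ fixes $a$ and $b$ and reverses $u$. The reduced word of $s_ig^{-1}$ begins with $s_i$, so $rw\in gC_i$ by Lemma \ref{lem:cones}. In other words, $rw=y+\lambda u$ with $y\in\cone(a,b)$ and $\lambda\ge0$. Applying $r$ gives $w=y-\lambda u$, and therefore
\[
rw+w=2y,\qquad rw-w=2\lambda u.
\]
Both vectors are nonzero by hypothesis. The triangle inequality now yields
\begin{align*}
L_i(g^{-1}q)&=\angle_q(a,u)+\angle_q(u,b)\\
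&\le\angle_q(a,y)+\angle_q(y,b)+2\angle_q(y,u)=\angle_q(a,b)+2\angle_q(y,u).
\end{align*}
Finally, $a,b\in K$ by Lemma \ref{lem:cones}, so $\angle_q(a,b)\le\Theta_q$.
\end{proof}

\begin{prop}\label{prop:cover}
Every $W_3$-orbit in $\XX$ meets $\overline{\cD}$.
\end{prop}

\begin{proof}
Suppose that the orbit of $q$ does not. Starting from $g_0=1$, we can choose for each $n\ge0$ an index $i_n$ with
\[
L_{i_n}(g_n^{-1}q)>\pi,
\]
and set $g_{n+1}=g_ns_{i_n}$. By \eqref{eq:flip} we have $L_{i_n}(g_{n+1}^{-1}q)<\pi$, so $i_{n+1}\ne i_n$. Hence the words $g_n=s_{i_0}\cdots s_{i_{n-1}}$ are reduced, and $r_n=g_ns_{i_n}g_n^{-1}$ has length $2n+1$.

By Lemma \ref{lem:cones}, $|r_nw|_q\to\infty$, so $\angle_q(r_nw+w,r_nw-w)\to0$. Lemma \ref{lem:key} then gives
\[
\pi\le\limsup_{n\to\infty}L_{i_n}(g_n^{-1}q)\le\Theta_q<\pi,
\]
a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

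\section{Critical exponents}\label{sec:exponent}

In this section we write $\rho_\tau$ for $\rho$, and derive Theorem \ref{intro:exponent} from the formulas \eqref{eq:coordinates}.

\subsection{The two exponents}

For $g\in W_3$, let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the logarithms of the singular values of $\rho_\tau(g)$. With the normalizations of \cite{LL26}, the Riemannian and Hilbert displacements of the standard inner product are
\[
d_\XX(g)=\sqrt{\tfrac12(\lambda_1^2+\lambda_2^2+\lambda_3^2)},\qquad d_H(g)=\tfrac12(\lambda_1-\lambda_3).
\]
For $*\in\{\XX,H\}$, the corresponding critical exponent is
\[
h_*(\rho_\tau)=\limsup_{T\to\infty}\frac1T\log\#\{g\in W_3:d_*(g)\le T\}.
\]

\begin{thm}\label{thm:exponent}
If $\tau>2^8$, then
\[
\frac12\le h_\XX(\rho_\tau)\le h_H(\rho_\tau)\le\frac12+\frac1{\tau^{1/8}-2}.
\]
\end{thm}

Below, $\|\cdot\|$ is the largest absolute value of an entry of a matrix. The symbols $\gtrsim$ and $\asymp$ hide positive factors which may depend on $\rho_\tau$, but not on the group element.

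\subsection{Nonnegative matrices}

Keeping $m$ fixed, define for $\xi>0$
\[
A(\xi)=\begin{pmatrix}0&0&\xi^2\\0&\xi^{-2}&m\\1&\xi^{-1}&\xi^{-2}\end{pmatrix},\qquad
B(\xi)=\begin{pmatrix}\xi^2&\xi&1\\m&\xi^2&0\\\xi^{-2}&0&0\end{pmatrix}.
\]
Regard $E_i$ as the matrix with columns $v_{i+1},u_i,v_{i-1}$. Then \eqref{eq:coordinates} says that
\[
s_iE_{i+1}=E_iA(t),\qquad s_iE_{i-1}=E_iB(t).
\]
To a reduced word $g=s_{i_0}\cdots s_{i_n}$ with $n\ge1$ we associate the word $M_g=M_1\cdots M_n$, where $M_k=A$ if $i_k=i_{k-1}+1$ and $M_k=B$ otherwise. By induction,
\begin{equation}\label{eq:coding}
gs_{i_n}E_{i_n}=E_{i_0}M_g(t).
\end{equation}

\begin{lemma}\label{lem:mean}
We have $e^{d_H(g)}\gtrsim\|M_g(1)\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:coding}, $e^{2d_H(g)}\asymp\|M_g(t)\|\,\|M_g(t)^{-1}\|$. Multiplying out and using $m=t^3+t^{-3}$, we find
\[
A(t)^{\mathsf T}QA(t^{-1})=B(t)^{\mathsf T}QB(t^{-1})=Q,\qquad\text{for }
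Q=\begin{pmatrix}0&0&t^{-1}\\0&-1/m&0\\t&0&0\end{pmatrix}.
\]
The same identity then holds for $M_g$, so $\|M_g(t)^{-1}\|\asymp\|M_g(t^{-1})\|$. Each entry $\varphi(\xi)$ of $M_g(\xi)$ is a Laurent polynomial with nonnegative coefficients, so $\varphi(t)\varphi(t^{-1})\ge\varphi(1)^2$ by the Cauchy--Schwarz inequality. Applying this to the largest entry of $M_g(1)$ proves the lemma.
\end{proof}

\subsection{Bound in terms of the excursions}

Cut the word $M_g$ between every two equal consecutive letters, and let $k_1,\dots,k_j\ge1$ be the lengths of the resulting alternating blocks. These blocks correspond to the cusp excursions of $g$. Put $\mu=\sqrt m>1$.

\begin{lemma}\label{lem:blocks}
We have $\|M_g(1)\|\ge\frac1{2\mu}\prod_{l=1}^j\frac{\mu k_l^2}4$.
\end{lemma}

\begin{proof}
Write $A(1)=JU$ and $B(1)=UJ$, where
\[
U=\begin{pmatrix}1&1&1\\0&1&m\\0&0&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
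\]
Since $J^2=\mathrm{Id}$, the matrix $M_g(1)$ equals $U^{k_1}J\cdots U^{k_j}J$ up to a factor $J$ at either end, which does not change the norm.

Let $(x,y,z)$ be a nonnegative row vector with $x\ge y$. Then $(x',y',z')=(x,y,z)U^kJ$ is nonnegative, with
\[
x'=\Bigl(k+\mu^2\tbinom k2\Bigr)x+k\mu^2y+z,\qquad y'=kx+y.
\]
In particular $x'\ge y'$. Since $2\mu x\ge x+\mu y$, we also get
\[
x'+\mu y'\ge\mu^2\tbinom k2x+k\mu(x+\mu y)\ge\frac{\mu k^2}4\,(x+\mu y).
\]
The lemma follows by applying this $j$ times, starting from $(1,0,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}

The element $\rho_\tau(s_1s_2)$ is conjugate to
\[
A(t)B(t)=\begin{pmatrix}1&0&0\\2mt^{-2}&1&0\\2mt^{-1}&2t&1\end{pmatrix},
\]
which is unipotent with a single Jordan block. So $\|\rho_\tau(s_1s_2)^{\pm n}\|\asymp n^2$, and for $(s_1s_2)^n$ we have $(\lambda_1,\lambda_2,\lambda_3)=(2\log n,0,-2\log n)+O(1)$. Thus $d_\XX((s_1s_2)^n)=2\log n+O(1)$, which gives $h_\XX(\rho_\tau)\ge\frac12$. Since $d_H\le d_\XX$, we also have $h_\XX(\rho_\tau)\le h_H(\rho_\tau)$.

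Now let $\delta=\frac12+(\tau^{1/8}-2)^{-1}$. An element $g$ of length $|g|\ge2$ is determined by $i_0$, the letter $M_1$ and the sequence $(k_1,\dots,k_j)$, so each sequence occurs six times. By Lemmas \ref{lem:mean} and \ref{lem:blocks}, there is a constant $C$ with
\[
\sum_{|g|\ge2}e^{-\delta d_H(g)}\le C\sum_{j\ge1}\Bigl((4/\mu)^\delta\,\zeta(2\delta)\Bigr)^j,
\]
where $\zeta$ is the Riemann zeta function. As $\mu>\tau^{1/4}>4$ and $\delta>\frac12$, we have
\[
(4/\mu)^\delta<2\tau^{-1/8},\qquad\zeta(2\delta)\le1+\frac1{2\delta-1}=\frac{\tau^{1/8}}2.
\]
The series therefore converges, and $h_H(\rho_\tau)\le\delta$. \qed

\begin{thebibliography}{DNO21}

\bibitem[CM14]{CM14}
M.~Crampon and L.~Marquis, \emph{Finitude g\'eom\'etrique en g\'eom\'etrie de Hilbert}, Ann. Inst. Fourier \textbf{64} (2014), 2299--2377.

\bibitem[DNO21]{DNO21}
M.~DeBrito, A.~Nguyen and M.~O'Gara, \emph{The degeneration of the Hilbert metric on ideal pants and its application to entropy}, Rose-Hulman Undergrad. Math. J. \textbf{22} (2021), no.~1, Article~3.

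\bibitem[FG07]{FG07}
V.~V.~Fock and A.~B.~Goncharov, \emph{Moduli spaces of convex projective structures on surfaces}, Adv. Math. \textbf{208} (2007), 249--273.

\bibitem[Kin61]{Kin61}
J.~F.~C.~Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. Oxford (2) \textbf{12} (1961), 283--284.

\bibitem[Lej26]{Lej26}
J.~Lejtreger, thesis, 2026, as cited in \cite{LL26}.

\bibitem[LL26]{LL26}
J.~Lejtreger and J.~Lema, \emph{Parallel domains in $SL_3(\RR)$ and the ideal triangle reflection group}, arXiv:2611.10823 (2026).

\bibitem[Vin71]{Vin71}
\`E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR-Izv. \textbf{5} (1971), 1083--1119.

\end{thebibliography}

\end{document}
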